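# The spectrum of kinetic Brownian motion up to the scale γ², and sharp resolvent convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P_\gamma$ be the generator of kinetic Brownian motion on a closed Riemannian $n$-manifold. For every $\gamma>0$, its spectrum in the half-plane $\operatorname{Re}\lambda<\gamma^2/2n$ is real and semisimple. For large $\gamma$ this half-plane contains on the order of $\gamma^n$ eigenvalues. We show that each of them is related to the corresponding Laplace eigenvalue by a universal dispersion law, with relative error $O(\gamma^{-2})$. We also find the optimal rate and the optimal Sobolev gain in the convergence of the resolvent, and the first curvature correction to the eigenvalues.

## 1. Introduction

Let $M$ be a closed connected Riemannian manifold of dimension $n\ge2$. Let $X$ be the geodesic vector field on $SM$, let $\Delta_V\ge0$ be the fibre Laplacian, and put
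$$P_\gamma=-\gamma X+c_n\gamma^2\Delta_V,\qquad c_n=\frac1{n(n-1)}.$$
Let $\Delta\ge 0$ be the Laplacian of $M$, with eigenvalues $0=\mu_0<\mu_1\le\cdots$. Let $\Pi$ denote the fibre average, and set $R_0(\lambda)=(\Delta-\lambda)^{-1}\Pi$.

### Previous results

Kolb, Weich and Wolf [KWW] proved that eigenvalues of $P_\gamma$ converge to those of $\Delta$ as $\gamma\to\infty$ on surfaces of constant curvature. Ren and Tao [RT1] proved convergence of the spectrum on bounded sets, and $L^2$ norm convergence of the resolvent, on locally symmetric spaces.

The best result known to us is their later theorem [RT2], valid on every closed manifold. It gives convergence of the spectrum on each fixed bounded set, together with
$$\|(P_\gamma-\lambda)^{-1}-R_0(\lambda)\|_{H^s\to H^{s+1/4}}=O(\gamma^{-1/10})$$
locally uniformly off $\operatorname{spec}\Delta$. That paper leaves open the optimal rate and the optimal gain of regularity. For fixed $\gamma$, a gain of $2/3$ of a derivative is known [Sm]. Related results for models with Gaussian velocities are in [BL, NSW, W].

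### New results

The first two theorems hold for every $\gamma>0$. They replace a fixed bounded set by a half-plane that grows like $\gamma^2$.

**Theorem 1.** *Let $\gamma>0$, and suppose $\operatorname{Ric}\ge(n-1)K$ with $K\in\mathbb R$.*

*(a) The spectrum of $P_\gamma$ in $\{\operatorname{Re}\lambda<\gamma^2/2n\}$ consists of finitely many real, semisimple eigenvalues. List them with multiplicity as $0=\lambda_0\le\dots\le\lambda_{N-1}$.*

*(b) If $\mu_j<\gamma^2/4n$, then $j<N$. For every $j<N$,*
$$0\le\mu_j-\lambda_j\Big(1-\frac{n\lambda_j}{\gamma^2}\Big)\le\frac{4n}{3\gamma^2}\,\lambda_j(\mu_j-nK).\tag{1.1}$$

*(c) For $1\le j<N$, the left inequality in (1.1) is an equality if and only if $M$ is a round sphere and $j\le n+1$.*

The left inequality gives $\lambda_j\le2\mu_j$. Hence (1.1) implies
$$|\lambda_j-\mu_j|\le4n\gamma^{-2}\mu_j(\mu_j+n|K|).\tag{1.2}$$

The half-plane in (a) is the largest one that works for all manifolds. Indeed, a linear function $f$ on the unit sphere satisfies $X^2f=-f$. So $P_\gamma$ preserves $\operatorname{span}(f,Xf)$ and has characteristic polynomial $\lambda^2-\gamma^2\lambda/n+\gamma^2$ there. On the line $\operatorname{Re}\lambda=\gamma^2/2n$ this produces nonreal eigenvalues when $\gamma<2n$, and a Jordan block when $\gamma=2n$. Rescaling the sphere gives such examples for every $\gamma$.

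When $\mu_j$ is comparable to $\gamma^2$, the approximation $\lambda_j\approx\mu_j$ must be replaced by a nonlinear law. For $0\le z\le1/2n$, let $F(z)$ be the unique $m\ge0$ such that $z$ is an eigenvalue of
$$c_n\Delta_{S^{n-1}}-i\sqrt m\,v_1\quad\text{on }L^2(S^{n-1}).$$
We show in §4.1 that $F$ is well defined, real analytic and strictly increasing, with
$$F(z)=z-\frac{4n-1}{n+2}z^2+O(z^3).\tag{1.3}$$

**Theorem 2.** *There is a constant $C$, depending only on $n$, with the following property. If the sectional curvatures of $M$ lie in $[-\kappa,\kappa]$, then for all $\gamma>0$ and all $j<N$,*
$$\big|\gamma^2F(\lambda_j/\gamma^2)-\mu_j\big|\le C\kappa\gamma^{-2}\mu_j.\tag{1.4}$$
*Moreover, $j<N$ whenever $(1+C\kappa\gamma^{-2})\mu_j<\gamma^2F(1/2n)$.*

*Consequently, for fixed $M$ and $0<z\le1/2n$, the number of eigenvalues of $P_\gamma$ with $\operatorname{Re}\lambda<z\gamma^2$ is*
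$$(2\pi)^{-n}\omega_n\operatorname{Vol}(M)\,F(z)^{n/2}\gamma^n+O(\gamma^{n-1})\qquad(\gamma\to\infty),\tag{1.5}$$
*where $\omega_n$ is the volume of the unit ball in $\mathbb R^n$.*

The next theorem settles both optimality questions from [RT2]. Put $R_1=n(XR_0+R_0X)$. This is a nonzero bounded operator $H^s\to H^{s+1}$.

**Theorem 3.** *Let $s\in\mathbb R$ and let $\mathcal U\subset\mathbb C\setminus\operatorname{spec}\Delta$ be compact. For large $\gamma$, all $\lambda\in\mathcal U$ and $0\le\delta\le2/3$,*
$$\big\|(P_\gamma-\lambda)^{-1}-R_0(\lambda)-\gamma^{-1}R_1(\lambda)\big\|_{H^s\to H^{s+\delta}}\le C\gamma^{\delta-2}.\tag{1.6}$$
*In particular, $\|(P_\gamma-\lambda)^{-1}-R_0(\lambda)\|_{H^s\to H^{s+\delta}}$ has exact order $\gamma^{-1}$ for $0\le\delta\le2/3$. For $\delta>2/3$ this norm is infinite.*

**Theorem 4.** *Let $\mu=\mu_j=\dots=\mu_{j+d-1}$ have multiplicity $d$. Let $\rho_0\le\dots\le\rho_{d-1}$ be the eigenvalues of the Hermitian form $\int_M\operatorname{Ric}(\nabla f,\nabla\bar f)$ on $\ker(\Delta-\mu)\subset L^2(M)$. Then, as $\gamma\to\infty$,*
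$$\lambda_{j+i}=\mu+\frac{(4n-1)\mu^2+n(n-1)\rho_i}{(n+2)\gamma^2}+O(\gamma^{-3}).$$

By Theorem 4 and (1.3), the order of the error in (1.4) is attained in constant nonzero curvature.

### Sources of the methods

The velocity flip is used to prove reality of low eigenvalues of Fokker–Planck operators in [HHS, NSW]. Variational principles based on Schur complements of $J$-self-adjoint matrices are developed in [LS]; we prove the version we need directly. The test function in Lemma 3.2 is in the spirit of [DMS]. The proof of Lemma 5.1 adapts Bouchut's commutator method [B].

## 2. Preliminaries

Give $SM$ the Liouville measure with fibres of mass one, so that $L^2(M)\subset L^2(SM)$ isometrically. Write
$$h=\gamma^{-1},\quad A=c_n\Delta_V,\quad L=A-hX=h^2P_\gamma,\quad \Delta_h=h^2\Delta,\quad m_j=h^2\mu_j,\quad z_*=\frac1{2n}.$$
Let $(f_j)$ be an orthonormal eigenbasis of $\Delta$.

Let $\Pi_\ell$ be the projection onto fibrewise spherical harmonics of degree $\ell$. Write $u_\ell=\Pi_\ell u$ and $\Pi^\perp=1-\Pi$, where $\Pi=\Pi_0$. On the range of $\Pi_\ell$, the operator $A$ equals $a_\ell=c_n\ell(\ell+n-2)$. In particular $a_1=1/n$ and $a_2=2/(n-1)$.

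We use the following standard facts; see [RT2, §§2.1–2.2].

* $X^*=-X$, and $\Pi_kX\Pi_\ell=0$ unless $|k-\ell|=1$. Also $n\Pi X^2\Pi=-\Delta\Pi$.
* Let $\Lambda=(1+\Delta_{SM})^{1/2}$ for the Sasaki metric. It commutes with $A$ and restricts to $(1+\Delta)^{1/2}$ on functions on $M$. We use the norms $\|u\|_s=\|\Lambda^su\|$.
* $L-z$ is hypoelliptic for every $z$. On its maximal domain, $L$ has compact resolvent and its spectrum lies in $\{\operatorname{Re}z\ge0\}$.

Let $Ju(x,v)=u(x,-v)$, and let $u^\pm=\frac12(u\pm Ju)$ be the even and odd parts of $u$. Since $JX=-XJ$ and $JA=AJ$, the operator $JL$ is symmetric on smooth functions.

For $f\in C^\infty(M)$ we have $Xf=df(v)$ and $X^2f=\operatorname{Hess}f(v,v)$. A trace-free symmetric form $S$ satisfies $\int|S(v,v)|^2dv=2|S|^2/(n(n+2))$. Bochner's formula therefore gives
$$n^2\|\Pi_2X^2f\|^2=\frac{2}{n+2}\Big((n-1)\|\Delta f\|^2-n\int_M\operatorname{Ric}(\nabla f,\nabla\bar f)\Big).\tag{2.1}$$
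If $\operatorname{Ric}\ge(n-1)K$, it follows that $\Delta(\Delta-nK)\ge0$, so that $\mu_1\ge nK$, and that
$$n^2\|\Pi_2X^2f\|^2\le2\big(\Delta(\Delta-nK)f,f\big).\tag{2.2}$$

## 3. A variational principle and the proof of Theorem 1

### 3.1. Reality and semisimplicity

Let $Lu=zu$ with $u\ne0$ and $\operatorname{Re}z<z_*$. Then $\operatorname{Re}z\,\|u\|^2=(Au,u)\ge\|u^-\|^2/n$, so
$$(Ju,u)=\|u\|^2-2\|u^-\|^2\ge(1-2n\operatorname{Re}z)\|u\|^2>0.$$
Since $z(Ju,u)=(JLu,u)$ is real, $z$ is real. If $u=(L-z)w$, then $w$ is smooth and $(Ju,u)=(w,J(L-z)u)=0$, a contradiction. So $z$ is semisimple.

### 3.2. Eliminating the odd part

Let $\mathcal E$ be the space of smooth even functions. For real $z<1/n$, the operator $A-z$ is positive and invertible on odd functions. Its inverse there is bounded on every $H^s$.

Define the Hermitian form $B_z(u,w)=(J(L-z)u,w)$, and write $B_z[u]=B_z(u,u)$. For $u\in\mathcal E$ and smooth odd $o$,
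$$B_z[u+o]=((A-z)u,u)-((A-z)o,o)+2h\operatorname{Re}(Xu,o).\tag{3.1}$$
The maximum over $o$ is attained at $o=h(A-z)^{-1}Xu$ and equals
$$s_z[u]:=((A-z)u,u)+h^2((A-z)^{-1}Xu,Xu).\tag{3.2}$$
Let $S_z$ be the Friedrichs extension of $A-z-h^2X(A-z)^{-1}X$ from $\mathcal E$. Its quadratic form is the closure of $s_z$. Put $p(z)=z(1-nz)$.

**Lemma 3.1.** *$S_z$ has compact resolvent; denote its eigenvalues by $\nu_0(z)\le\nu_1(z)\le\cdots$. The number $N$ of eigenvalues of $L$ in $[0,z_*)$ is finite. We have $j<N$ if and only if $\nu_j(z_*)<0$. In that case $z_j:=h^2\lambda_j$ is the only zero of $\nu_j$ in $[0,z_*]$.*

*Proof.* Replacing $z$ by $z'$ changes $s_z[u]+z\|u\|^2$ by a factor $1+O(|z-z'|)$. This holds uniformly in $u$ and locally uniformly in $z,z'<1/n$. So the form domain is independent of $z$, and the min–max values $\nu_j$ are continuous.

For $g\in\mathcal E$, the even part $u$ of $(L+1)^{-1}g$ is smooth and solves $S_{-1}u=g$. Thus $S_{-1}^{-1}$ is a compression of the compact operator $(L+1)^{-1}$. The common form domain is therefore compactly embedded in $L^2$.

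If $S_zu=0$, then the distribution $u+h(A-z)^{-1}Xu$ is annihilated by $L-z$, and so it is smooth. Conversely, every element of $\ker(L-z)$ has this form. Hence $\dim\ker(L-z)=\#\{j:\nu_j(z)=0\}$.

Finally,
$$(1-nz)s_z[u]+p(z)\|u\|^2=(1-nz)(Au,u)+h^2\sum_{\ell\text{ odd}}\frac{1-nz}{a_\ell-z}\|\Pi_\ell Xu\|^2.\tag{3.3}$$
The right side is nonincreasing in $z$, because $a_\ell\ge1/n$ for odd $\ell$. The function $p$ is strictly increasing on $[0,z_*]$. By min–max, $(1-nz)\nu_j(z)$ is strictly decreasing there. Since $\nu_j(0)\ge0$, $\nu_j\le\nu_{j+1}$ and $\nu_j(z_*)\to\infty$, the lemma follows. ∎

This proves Theorem 1(a).

### 3.3. The left inequality and its equality case

For $f\in C^\infty(M)$, (3.2) gives
$$(1-nz)s_z[f]=((\Delta_h-p(z))f,f).$$
Testing on $\operatorname{span}(f_0,\dots,f_j)$ yields $(1-nz)\nu_j(z)\le m_j-p(z)$. Taking $z=z_*$ shows that $m_j<1/4n$ implies $j<N$. Taking $z=z_j$ gives $p(z_j)\le m_j$, which is the left inequality in (1.1).

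Suppose that $p(z_j)=m_j$ with $j\ge1$, and put $z=z_j$. Choose a nonzero $f\in\operatorname{span}(f_0,\dots,f_j)$ orthogonal to the first $j$ eigenvectors of $S_z$. Then $s_z[f]\le0$, while $S_z\ge0$ on the orthogonal complement of those eigenvectors. Hence $S_zf=0$.

This equation says $X^2f=-(\mu_j/n)f$, that is, $\operatorname{Hess}f=-(\mu_j/n)f\,\langle\cdot,\cdot\rangle$. By Obata's theorem [O], a nonzero solution exists only on the round sphere of curvature $\mu_j/n$. On that sphere $\mu_j$ is the first nonzero eigenvalue, so $j\le n+1$.

The converse in (c) follows from the right inequality in (1.1), whose right side then vanishes. We prove that inequality next.

### 3.4. The right inequality

Put $\theta=4n/3$. For $0\le z\le z_*$ define
$$d_z(m)=1-nz+\theta(m-nKh^2),\qquad q_z(m)=\frac m{d_z(m)}-z,\qquad q_z(0)=-z.$$
Since $\mu_1\ge nK$, we have $d_z(m_i)\ge1/2$ for $i\ge1$.

**Lemma 3.2.** *For $0\le z\le z_*$ and $u$ in the form domain, $s_z[u]\ge(q_z(\Delta_h)u_0,u_0)$.*

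*Proof.* The operator $q_z(\Delta_h)$ is bounded, so we may assume $u\in\mathcal E$. Take $o=nhXg$ in (3.1), with $g\in C^\infty(M)$. This gives
$$s_z[u]\ge-z\|u_0\|^2+2\operatorname{Re}(u_0,\Delta_hg)-(1-nz)(\Delta_hg,g)+(a_2-z)\|u_2\|^2-2nh^2\operatorname{Re}(u_2,\Pi_2X^2g).$$
Complete the square in $u_2$, and use (2.2) together with $a_2-z\ge3/2n$. We obtain
$$s_z[u]\ge-z\|u_0\|^2+2\operatorname{Re}(u_0,\Delta_hg)-(\Delta_hd_z(\Delta_h)g,g).$$
Now choose $g=\sum_{i\ge1}d_z(m_i)^{-1}(u_0,f_i)f_i$. ∎

The right inequality in (1.1) is trivial for $j=0$. For $j\ge1$ it is equivalent to
$$q_{z_j}(m_j)\le0.\tag{3.4}$$
Suppose (3.4) fails, and put $z=z_j$. The function $m-zd_z(m)$ has slope $1-z\theta\ge1/3$, so $q_z(m_i)>0$ for all $i\ge j$.

The span of the first $j+1$ eigenvectors of $S_z$ contains some $u\ne0$ orthogonal to $f_0,\dots,f_{j-1}$, and $s_z[u]\le0$. Lemma 3.2 forces $u_0=0$. But then $s_z[u]\ge(a_2-z)\|u\|^2>0$. This contradiction completes the proof of Theorem 1. ∎

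## 4. Proof of Theorem 2

We solve the flat problem, transplant its solution to $M$ by the exponential map, and insert the result in the variational principle.

Unless stated otherwise, constants in this section depend only on $n$. We may assume $\kappa>0$, since the flat case follows by letting $\kappa\downarrow0$. Put $\varepsilon=\kappa h^2$ and $K=-\kappa$. We assume $\varepsilon\le1$ until the end of §4.4.

Since $1/\theta=6/8n$, we can fix $m_*$ such that $m/(1+\theta(m+n))\ge5/8n$ for all $m\ge m_*$. Then $q_z(m)\ge1/8n$ for $m\ge m_*$ and $z\in[0,z_*]$. By (3.4),
$$j<N\ \Longrightarrow\ m_j<m_*.\tag{4.1}$$

Let $Q=\mathbf 1_{[0,m_*]}(\Delta_h)\Pi$. Take $w\in\mathcal E$ and put $o=h(A-z)^{-1}Xw$. Lemma 3.2 and (3.2) give, respectively,
$$s_z[w]+\|Qw\|^2\ge\frac{\|w_0\|^2}{8n},\qquad s_z[w]\ge z_*\|w+o-w_0\|^2-z_*\|w_0\|^2.$$
Combining these,
$$s_z[w]\ge\frac{\|w+o\|^2}{18n}-\|Qw\|^2.\tag{4.2}$$

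### 4.1. The flat model

For $\xi\in\mathbb R^n$, let $L_\xi=A-iv\cdot\xi$ on $S^{n-1}$. For real $z<1/n$, the compression of $L_\xi-z$ to mean-zero functions has real part at least $1/n-z$. By ellipticity it is invertible. So there are a unique smooth function $\varphi=\varphi_z(v,\xi)$ and a unique constant $\sigma$ with
$$\Pi\varphi=1,\qquad(L_\xi-z)\varphi=\sigma.\tag{4.3}$$
Both depend analytically on $(z,\xi)$. By uniqueness, $\varphi_z(v,0)=1$ and $\varphi_z(Ov,O\xi)=\varphi_z(v,\xi)$ for $O\in O(n)$. Thus $\sigma=\sigma(z,m)$ is an analytic function of $z$ and $m=|\xi|^2$. It vanishes exactly when $z$ is an eigenvalue of $L_\xi$.

Take $\xi=\sqrt m\,e_1$. Eliminating the odd part in (4.3) gives $\big(A-z+m\,v_1(A-z)^{-1}v_1\big)\varphi^+=\sigma$. The form of this operator is positive on even mean-zero functions. Therefore
$$\sigma(z,m)=\min_{u\text{ even},\ \Pi u=1}\Big\{((A-z)u,u)+m((A-z)^{-1}v_1u,v_1u)\Big\},$$
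and the minimizer is $\varphi^+$. Differentiating at the minimizer gives
$$\partial_m\sigma=((A-z)^{-1}v_1\varphi^+,v_1\varphi^+)>0.$$
Let $c_0>0$ be the minimum of $\partial_m\sigma$ on $[0,z_*]\times[0,m_*]$.

Apply Lemma 3.2 with $h=1$ and $K=0$ to $e^{ix\cdot\xi}\varphi^+$, on a flat torus on which $e^{ix\cdot\xi}$ is defined. It gives $\sigma(z,m)\ge m/(1-nz+\theta m)-z$. Hence $\sigma(z,0)=-z\le0<\sigma(z,m_*)$.

So $\sigma(z,\cdot)$ has exactly one zero $F(z)$. It is analytic in $z$ and satisfies
$$F(z)<m_*,\qquad F(z)\le z/c_0.\tag{4.4}$$
As in (3.3), $(1-nz)\sigma(z,m)$ is strictly decreasing in $z\in[0,z_*]$. Thus $F$ is strictly increasing.

Finally, $\sigma=-z-\Pi(iv\cdot\xi\,\varphi)$. Expand $\varphi$ in a Neumann series in $\xi$ and use $\|\Pi_2v_1^2\|^2=2(n-1)/(n^2(n+2))$. This gives
$$\sigma=-z+\frac m{1-nz}-\frac{(n-1)^2}{n+2}m^2+O\big(m^2(|z|+m)\big),$$
which proves (1.3).

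### 4.2. Spherical means

For $y,\eta\in T_xM$, let $Y_1,Y_2$ be the Jacobi fields along $t\mapsto\exp_x(ty)$ with initial data $(Y,Y')=(\eta,0)$ and $(0,\eta)$. Then $Y_1(1)$ is the derivative of $\exp_xy$ when $x$ moves with velocity $\eta$ and $y$ is parallel transported. Likewise, $Y_2(1)$ is its derivative when $x$ is fixed and $y$ moves with velocity $\eta$.

Put $\mathcal J_y\eta=Y_1(1)-Y_2(1)$. In a parallel frame the Jacobi equation reads $Y''=-\mathcal R(t)Y$, with $\|\mathcal R(t)\|\le\kappa|y|^2$ and $\mathcal R(t)y=0$. Therefore
$$\mathcal J_yy=0,\qquad|\mathcal J_y\eta|\le C\kappa|y|^2|\eta|\quad\text{if }\kappa|y|^2\le1.\tag{4.5}$$

Write $|f|_h=h\|\nabla f\|$. For a linear map $D:C^\infty(M)\to C^\infty(SM)$, let $\|D\|_*$ be the least constant $c$ such that
$$\|Df\|\le c|f|_h\quad\text{and}\quad|(Df,g)|\le c|f|_h|g|_h\qquad\text{for all }f,g\in C^\infty(M).$$

Let $\mathcal M_tf=\Pi e^{tX}f$ be the mean of $f(\exp_xtv)$ over $v\in S_xM$. By Liouville's theorem, $\mathcal M_t$ is a contraction on $L^2(M)$. Its flat analogue is $\mathcal M_t^0=\beta(t\sqrt\Delta)$, where $\beta(r)=\int_{S^{n-1}}e^{irv_1}dv$.

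**Lemma 4.1.** *For all $r\ge0$, both $\|\mathcal M_{hr}-1\|_*$ and $\|\mathcal M^0_{hr}-1\|_*$ are at most $r+r^2$. If $\varepsilon r^2\le1$, then*
$$\|\mathcal M_{hr}-\mathcal M_{hr}^0\|_*\le C\varepsilon(r^3+r^4).$$

*Proof.* For $\mathcal M_t$, the first claim follows from $\|\partial_t\mathcal M_tf\|\le\|\nabla f\|$, from $\Pi Xf=0$, and from $\partial_t^2(\mathcal M_tf,g)=-(e^{tX}Xf,Xg)$. For $\mathcal M_t^0$ it follows from $|\beta(r)-1|\le\min(r,r^2)$.

For the second claim, let $f,g$ be real, let $t>0$ with $\kappa t^2\le1$, and put $U=e^{tX}f$. Write $\nabla^H$ and $\nabla^V$ for the horizontal and vertical gradients. Parallel transport preserves the fibre measure, so
$$(\Delta\mathcal M_tf,g)=\int_{SM}\langle\nabla^HU,\nabla g\rangle.$$
Decompose $\nabla g=(Xg)v+\eta$, where $\eta=\nabla^V(Xg)\perp v$. The first component contributes $(XU,Xg)=-\partial_t^2(\mathcal M_tf,g)$. For the second component we have
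$$\langle\nabla^HU,\eta\rangle=t^{-1}\langle\nabla^VU,\eta\rangle+df(\mathcal J_{tv}\eta),$$
and
$$\int_{SM}\langle\nabla^VU,\eta\rangle=(U,\Delta_VXg)=(n-1)(U,Xg)=-(n-1)\partial_t(\mathcal M_tf,g).$$
Let $\square=\partial_t^2+\frac{n-1}t\partial_t+\Delta$. By (4.5), Cauchy–Schwarz and Liouville's theorem,
$$|(\square\mathcal M_tf,g)|\le C\kappa t^2\|\nabla f\|\|\nabla g\|.$$

Bessel's equation gives $\square\mathcal M_t^0f=0$. The difference $w(t)=(\mathcal M_t-\mathcal M_t^0)f$ has mean zero, and $w(0)=w'(0)=0$. Put $I^2=\|\Delta^{-1/2}w'\|^2+\|w\|^2$. Then
$$\tfrac12(I^2)'=(\square w,\Delta^{-1}w')-\tfrac{n-1}t\|\Delta^{-1/2}w'\|^2\le C\kappa t^2\|\nabla f\|\,I.$$
Hence $I\le C\kappa t^3\|\nabla f\|$. Integrating once more gives $\|\Delta^{-1/2}w\|\le C\kappa t^4\|\nabla f\|$. At $t=hr$ these are the two required bounds. ∎

### 4.3. Transplanting flat symbols

Call $b\in C_c^\infty(S^{n-1}\times\mathbb R^n)$ *invariant* if $b(Ov,O\xi)=b(v,\xi)$ for all $O\in O(n)$. Then $b(0):=b(v,0)$ does not depend on $v$. Write $b(v,\xi)=\int k_b(v,y)e^{iy\cdot\xi}dy$. The kernel $k_b$ is invariant and Schwartz in $y$, so it is well defined on $S_xM\times T_xM$.

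Fix a smooth function $\psi_0:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/4]$ and to $0$ on $[1,\infty)$. Put $\psi(y)=\psi_0(\varepsilon|y|^2)$, so that
$$1-\psi\le4\varepsilon|y|^2,\qquad|\partial_y\psi|\le C\varepsilon|y|.\tag{4.6}$$
Define $T_b:C^\infty(M)\to C^\infty(SM)$ by
$$T_bf(x,v)=b(0)f(x)+\int_{T_xM}\psi(y)k_b(v,y)\big(f(\exp_xhy)-f(x)\big)\,dy.$$
No bound on the injectivity radius is needed.

**Lemma 4.2.** *The following hold, with constants depending only on $n$ and finitely many Schwartz seminorms of $k_b$.*

1. *$AT_b=T_{Ab}$, $\ \Pi T_b=T_{\Pi b}$, and $\|T_bf-b(0)f\|\le C|f|_h$.*
2. *If $b=b_0(|\xi|^2)$, then $\|T_b-b_0(\Delta_h)\|_*\le C\varepsilon$.*
3. *$\|hXT_b-T_{i(v\cdot\xi)b}\|_*\le C\varepsilon$.*

*Proof.* Suppose $|k(v,y)|\le\bar k(|y|)$. Using polar coordinates and the contractivity of $\mathcal M_t$, we get, for any $t\ge0$ and $\Phi\in L^2(M)$,
$$\Big\|\int|k(v,y)|\,|\Phi(\exp_xty)|\,dy\Big\|\le\|\Phi\|\int\bar k(|y|)\,dy.\tag{4.7}$$

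(1) The two identities are immediate. The bound follows from (4.7) and
$$|f(\exp_xhy)-f(x)|\le h|y|\int_0^1|\nabla f|(\exp_xthy)\,dt.$$

(2) Here $k_b$ is radial, so $b_0(|\xi|^2)=\int k_b(y)\beta(|y||\xi|)\,dy$. Hence
$$T_b-b_0(\Delta_h)=\int\psi k_b\,(\mathcal M_{h|y|}-\mathcal M^0_{h|y|})\,dy-\int(1-\psi)k_b\,(\mathcal M^0_{h|y|}-1)\,dy.$$
Apply Lemma 4.1 and (4.6).

(3) We have $T_bf=\alpha f+\int\psi k_b\,f(\exp_xhy)\,dy$, where $\alpha=\int(1-\psi)k_b\,dy$. By invariance $\alpha$ is a constant, and by (4.6) it is $O(\varepsilon)$.

Differentiate along the geodesic flow in a parallel frame, in which $\psi k_b$ does not change. The description of $Y_1$ and $Y_2$ gives
$$hXT_bf=\alpha hXf+\int\psi k_b\,\Big(v\cdot\partial_y\big[f(\exp_xhy)-f(x)\big]+h\,df(\mathcal J_{hy}v)\Big)dy.$$
The kernel of $i(v\cdot\xi)b$ is $-v\cdot\partial_yk_b$. Integrating by parts, we find that $(hXT_b-T_{i(v\cdot\xi)b})f$ equals
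$$\alpha hXf+h\int\psi k_b\,df(\mathcal J_{hy}v)\,dy-\int(v\cdot\partial_y\psi)k_b\,\big(f(\exp_xhy)-f(x)\big)\,dy.$$
By (4.5)–(4.7), each of these three terms has $L^2$ norm at most $C\varepsilon|f|_h$.

To pair with $g\in C^\infty(M)$, we take fibre averages.

* The first term has average zero.
* The second term also has average zero. Indeed, the vector $\int k_b(v,y)v\,dv$ is fixed by the stabilizer of $y$ in $O(n)$. It is therefore a multiple of $y$, and $\mathcal J_{hy}y=0$.
* The third term has average $\int k'(y)(\mathcal M_{h|y|}-1)f\,dy$, where $k'$ is radial and $|k'(y)|\le C\varepsilon(1+|y|)^{-n-3}$. By Lemma 4.1 its pairing with $g$ is at most $C\varepsilon|f|_h|g|_h$ in absolute value. ∎

### 4.4. Comparison of the quadratic forms

Fix $z\in[0,z_*]$, and fix $\chi\in C_c^\infty(\mathbb R)$ with $\chi=1$ on $[0,m_*]$. Let $T=T_b$ with $b=\chi(|\xi|^2)\varphi_z(v,\xi)$. These symbols form a compact family depending only on $n$. Write $\Sigma=\sigma(z,\Delta_h)$, acting on $\operatorname{Ran}Q$.

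By (4.3) and Lemma 4.2, for $f\in\operatorname{Ran}Q$ we have
$$(L-z)Tf=\Sigma f+D_1f,\qquad\Pi Tf=f+D_2f,\qquad\|\Pi^\perp Tf\|\le C|f|_h,$$
where $\|D_1\|_*+\|D_2\|_*\le C\varepsilon$. Also $|\Sigma f|_h\le C|f|_h$. Hence
$$\begin{aligned}B_z[Tf]&=(\Sigma f,f)+(\Sigma f,D_2f)+(D_1f,f)+(D_1f,D_2f+J\Pi^\perp Tf)\\&=(\Sigma f,f)+O(\varepsilon|f|_h^2).\end{aligned}\tag{4.8}$$

*Upper bound.* For odd $o$,
$$B_z[Tf+o]=B_z[Tf]-2\operatorname{Re}(D_1f,o)-((A-z)o,o).$$
On odd functions $A-z\ge z_*$. Maximizing over $o$ therefore gives
$$s_z[(Tf)^+]\le(\Sigma f,f)+C_1\varepsilon|f|_h^2.\tag{4.9}$$

*Lower bound.* Given $u\in\mathcal E$, put
$$f=Qu,\qquad w=u-(Tf)^+,\qquad o=h(A-z)^{-1}Xw.$$
Then $Qw=-QD_2f$. The even part of $Tf+w+o$ is $u$, so
$$s_z[u]\ge B_z[Tf]+2\operatorname{Re}B_z(Tf,w+o)+s_z[w].$$
The cross term is
$$B_z(Tf,w+o)=-(\Sigma f,D_2f)+(D_1f,w-o)=O\big(\varepsilon|f|_h^2+\varepsilon|f|_h\|w+o\|\big).$$
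Use (4.2), (4.8) and $\|Qw\|\le C\varepsilon|f|_h$. After enlarging $C_1$ we get
$$s_z[u]\ge(\Sigma f,f)-C_1\varepsilon|f|_h^2+\frac{\|w\|^2}{36n}.\tag{4.10}$$

*Conclusion.* Let $\varepsilon\le\varepsilon_0:=\min(1,c_0/2C_1)$. Then $\sigma_\pm(m)=\sigma(z,m)\pm C_1\varepsilon m$ are increasing on $[0,m_*]$. We claim that, for $m_j\le m_*$,
$$\sigma_+(m_j)<0\ \Rightarrow\ \nu_j(z)<0,\qquad\quad\sigma_-(m_j)>0\ \Rightarrow\ \nu_j(z)>0.\tag{4.11}$$

In the first case, (4.9) gives $s_z[(Tf)^+]<0$ for every nonzero $f\in\operatorname{span}(f_0,\dots,f_j)$. So $f\mapsto(Tf)^+$ is injective on that span, and $s_z$ is negative definite on its image.

In the second case, let $u\in\mathcal E$ be orthogonal to $f_0,\dots,f_{j-1}$. Then (4.10) gives $s_z[u]\ge\sigma_-(m_j)\|f\|^2+\|w\|^2/36n$. Since $\|u\|\le C\|f\|+\|w\|$, this is at least a fixed positive multiple of $\|u\|^2$. Min–max now proves (4.11).

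If $j<N$, apply (4.1) and (4.11) at $z=z_j$, where $\nu_j$ vanishes. We get
$$c_0|m_j-F(z_j)|\le|\sigma(z_j,m_j)|\le C_1\varepsilon m_j,$$
which is (1.4). If $(1+C_1\varepsilon/c_0)m_j<F(z_*)$, then $\sigma_+(m_j)<0$ at $z=z_*$. Hence $j<N$ by Lemma 3.1.

For $\varepsilon>\varepsilon_0$, both statements hold after enlarging $C$. Indeed, (4.4) gives $0\le F(z_j)\le2m_j/c_0$. Also, if $C\ge4nm_*/\varepsilon_0$, then $(1+C\varepsilon)m_j<F(z_*)$ forces $m_j<1/4n$, and Theorem 1(b) applies.

Finally, $F$ is strictly increasing. So the counting function in (1.5) lies between the two numbers
$$\#\{j:(1\pm C\kappa\gamma^{-2})\mu_j<\gamma^2F(z)\}.$$
The sharp Weyl law [H] states that $\#\{j:\mu_j<\mu\}=(2\pi)^{-n}\omega_n\operatorname{Vol}(M)\mu^{n/2}+O(\mu^{(n-1)/2})$. This gives (1.5). ∎

## 5. Proof of Theorem 3

From now on constants may depend on $M$, $s$ and $\mathcal U$, but not on $h$.

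**Lemma 5.1.** *For $0<h\le1$ and smooth $u$,*
$$h^{2/3}\|u\|_{s+2/3}\lesssim\|Lu\|_s+\|u\|_s.$$

*Proof.* The commutator $[L,\Lambda^s]=-h[X,\Lambda^s]$ has order $s$, so it suffices to treat $s=0$. Using a quadratic partition of unity, write $A=\sum V_i^*V_i$ with finitely many vertical vector fields $V_i$. The fields $X$, $V_i$ and $Z_i=[V_i,X]$ span $T(SM)$. For $u\neq0$ put
$$\Theta=\|Lu\|+\|u\|,\quad U=\|u\|_{2/3},\quad W=\|u\|_{1/3}+\sum\|V_iu\|_{1/3},\quad Y=\|Xu\|.$$

We have $\sum\|V_i\Lambda^{1/3}u\|^2=\operatorname{Re}(L\Lambda^{1/3}u,\Lambda^{1/3}u)$. Commuting $\Lambda^{1/3}$ with $L$ and $V_i$, and using $\|u\|_{1/3}^2\le\|u\|U$, we get
$$W^2\lesssim\Theta U.\tag{5.1}$$

Next, $\operatorname{Re}(Au,Xu)=\sum\operatorname{Re}(V_iu,Z_iu)=O(WU)$. Expanding $\|Lu\|^2$ therefore gives
$$h^2Y^2\lesssim\Theta^2+hWU.\tag{5.2}$$

The operator $\Gamma_i=\Lambda^{-2/3}Z_i$ has order $1/3$, so
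$$\|Z_iu\|_{-1/3}^2=(Xu,V_i^*\Gamma_iu)+(V_iu,X\Gamma_iu)\lesssim YW+W(Y+\|u\|).$$
Also $\|Xu\|^2_{-1/3}\le Y\|Xu\|_{-2/3}\lesssim YW$. Since the fields span $T(SM)$,
$$U^2\lesssim W(Y+W).\tag{5.3}$$

Write $U=\tau h^{-2/3}\Theta$. Then (5.1) gives $W\lesssim\tau^{1/2}h^{-1/3}\Theta$, and (5.2) gives $Y\lesssim(1+\tau^{3/4})h^{-1}\Theta$. Now (5.3) yields $\tau^2\lesssim\tau^{1/2}+\tau^{5/4}+\tau$. Hence $\tau\lesssim1$. ∎

### 5.1. The expansion

Write $P=P_\gamma$ and define
$$G=n\Pi_2X^2R_0+\lambda nhXR_0,\qquad G'=nR_0X^2\Pi_2+\lambda nhR_0X.$$
Both are uniformly bounded on $H^s$, and they satisfy $G=\Pi^\perp G$ and $G'=G'\Pi^\perp$. Using $a_1=1/n$ and $n\Pi X^2\Pi=-\Delta\Pi$, we obtain on smooth functions
$$(P-\lambda)(1+nhX)R_0=\Pi-G,\qquad R_0(1+nhX)(P-\lambda)=\Pi-G'.\tag{5.4}$$

Suppose that $u$ is smooth and $(P-\lambda)u=g$ with $\Pi g=0$. Put $u^\perp=\Pi^\perp u$. The second identity in (5.4) gives $u_0=nhR_0Xg+G'u^\perp$, so
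$$\|u\|_s\lesssim h\|g\|_s+\|u^\perp\|_s.\tag{5.5}$$

We have $\operatorname{Re}(Xu,u)_s=\frac12([\Lambda^{2s},X]u,u)$ and $\Pi[\Lambda^{2s},X]\Pi=0$. Hence $|\operatorname{Re}(Xu,u)_s|\lesssim\|u^\perp\|_s\|u\|_s$. Pair the equation with $u$ in $H^s$ and use (5.5):
$$\gamma^2\|u^\perp\|_s^2\lesssim\|g\|_s\|u^\perp\|_s+h^2\|g\|_s^2+\gamma\|u^\perp\|_s^2.$$
For large $\gamma$ this gives $\|u^\perp\|_s\lesssim h^2\|g\|_s$.

Taking $g=0$ and using (5.5) shows that $\lambda$ is not an eigenvalue. So $R=(P-\lambda)^{-1}$ exists and preserves $C^\infty$, and
$$\|\Pi^\perp R\Pi^\perp\|_{H^s\to H^s}\lesssim h^2.\tag{5.6}$$

The first identity in (5.4) gives $R=(1+nhX)R_0+R(\Pi^\perp+G)$. The second gives $R=R_0(1+nhX)+(\Pi^\perp+G')R$. Substitute the latter into the right side of the former, and use $\Pi X\Pi_2=0$. This yields
$$E:=R-R_0-hR_1=\lambda n^2h^2R_0X^2R_0+(\Pi^\perp+G')R(\Pi^\perp+G).$$
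By (5.6), $E=O(h^2)$ on $H^s$. In particular $R=O(1)$ on $H^s$.

Direct computation gives $L(R_0+hR_1)=-h^2XR_1$. Hence
$$LE=h^2(1+\lambda R+XR_1)=O(h^2)\quad\text{on }H^s.$$
Lemma 5.1 gives $\|E\|_{H^s\to H^{s+2/3}}\lesssim h^{4/3}$, and interpolation proves (1.6). Thus $\gamma(R-R_0)\to R_1\neq0$ in the norm of $H^s\to H^{s+\delta}$ for $0\le\delta\le2/3$. So the rate $\gamma^{-1}$ is exact.

### 5.2. Optimality of the gain 2/3

Fix $\gamma$, and suppose that $R-R_0:H^s\to H^{s+\delta}$ is bounded for some $\delta>2/3$. We may assume $\delta\le1$, so that $R$ is bounded between the same spaces. Commuting with $\Lambda^s$ gives
$$\|u\|_\delta\lesssim\|Pu\|+\|u\|\qquad(u\in C^\infty).\tag{5.7}$$

Choose a real $\phi\in C^\infty(M)$, a nonzero $a\in C^\infty(M)$ supported where $d\phi\ne0$, and $\chi\in C_c^\infty(\mathbb R)$ with $\chi(0)=1$. For large $\tau$ put
$$u=a\,e^{i\tau\phi}\chi(\tau^{1/3}X\phi).$$
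Zero is a regular value of $X\phi$ on each fibre over $\operatorname{supp}a$. So the support of $u$ has measure $O(\tau^{-1/3})$, and $\|u\|\asymp\tau^{-1/6}$. Differentiating gives
$$\|Pu\|\lesssim\tau^{2/3}\|u\|,\qquad\|u\|_1\gtrsim\tau\|u\|,\qquad\|u\|_2\lesssim\tau^2\|u\|.$$
By interpolation $\|u\|_{2-\delta}\lesssim\tau^{2-\delta}\|u\|$. Since $\|u\|_1^2\le\|u\|_\delta\|u\|_{2-\delta}$, we get $\|u\|_\delta\gtrsim\tau^\delta\|u\|$. This contradicts (5.7). ∎

## 6. Proof of Theorem 4

Let $\mathcal V=\ker(\Delta-\mu)$, with orthogonal projection $\mathcal P_0$. Let $\mathcal P$ be the Riesz projection of $P=P_\gamma$ for a small fixed circle around $\mu$. By Theorem 3, $\mathcal P=\mathcal P_0+O(h)$ and $(P-\mu)\mathcal P=O(h)$ on each $H^s$.

So $\mathcal P:\mathcal V\to\operatorname{Ran}\mathcal P$ is an isomorphism for small $h$. Define $\mathcal G\in\operatorname{End}\mathcal V$ by $(P-\mu)\mathcal Pf=\mathcal P\mathcal Gf$. By Theorem 1, the eigenvalues of $\mathcal G$ are the numbers $\lambda_{j+i}-\mu$.

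Let $f,g\in\mathcal V$ be unit vectors and put $u=\mathcal Pf$. Then $u=f+O(h)$ and $Pu=\mu f+O(h)$ in each $H^s$. Projecting the identity $Au=hXu+h^2Pu$ gives, in turn,
$$u_1=nhXf+O(h^2),\qquad u_3=O(h^2),\qquad u_2=\frac{nh^2}{a_2}\Pi_2X^2f+O(h^3).$$
Also $(P-\mu)(g+nhXg)=-n\Pi_2X^2g-\mu nhXg$. Since $JP$ is symmetric,
$$\begin{aligned}(J\mathcal P\mathcal Gf,\,g+nhXg)&=-n(u_2,\Pi_2X^2g)+\mu nh(u_1,Xg)\\&=h^2\Big(n\mu^2(f,g)-\frac{n^2}{a_2}(\Pi_2X^2f,\Pi_2X^2g)\Big)+O(h^3).\end{aligned}$$
The left side equals $(\mathcal Gf,g)+O(h\|\mathcal G\|)$. By (2.1), it follows that $h^{-2}\mathcal G=\mathcal W+O(h)$, where
$$(\mathcal Wf,g)=\frac{(4n-1)\mu^2(f,g)+n(n-1)\int_M\operatorname{Ric}(\nabla f,\nabla\bar g)}{n+2}.$$
The matrix $\mathcal W$ is Hermitian. So an $O(h)$ perturbation moves its eigenvalues, counted with multiplicity, by $O(h)$. ∎

## References

[B] F. Bouchut, *Hypoelliptic regularity in kinetic equations*, J. Math. Pures Appl. 81 (2002), 1135–1159.

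[BL] J.-M. Bismut, G. Lebeau, *The Hypoelliptic Laplacian and Ray–Singer Metrics*, Princeton University Press, 2008.

[DMS] J. Dolbeault, C. Mouhot, C. Schmeiser, *Hypocoercivity for linear kinetic equations conserving mass*, Trans. Amer. Math. Soc. 367 (2015), 3807–3828.

[H] L. Hörmander, *The spectral function of an elliptic operator*, Acta Math. 121 (1968), 193–218.

[HHS] F. Hérau, M. Hitrik, J. Sjöstrand, *Tunnel effect and symmetries for Kramers–Fokker–Planck type operators*, J. Inst. Math. Jussieu 10 (2011), 567–634.

[KWW] M. Kolb, T. Weich, L. L. Wolf, *Spectral asymptotics for kinetic Brownian motion on surfaces of constant curvature*, arXiv:2011.06434.

[LS] M. Langer, M. Strauss, *Spectral properties of unbounded J-self-adjoint block operator matrices*, J. Spectr. Theory 7 (2017), 137–190.

[NSW] F. Nier, X. Sang, F. White, *A Grushin problem for Bismut's hypoelliptic Laplacian*, arXiv:2405.08389.

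[O] M. Obata, *Certain conditions for a Riemannian manifold to be isometric with a sphere*, J. Math. Soc. Japan 14 (1962), 333–340.

[RT1] Q. Ren, Z. Tao, *Spectral asymptotics for kinetic Brownian motion on locally symmetric spaces*, arXiv:2208.13111.

[RT2] Q. Ren, Z. Tao, *Spectral asymptotics for kinetic Brownian motion on Riemannian manifolds*, arXiv:2212.05394.

[Sm] H. F. Smith, *Parametrix for a semiclassical subelliptic operator*, Anal. PDE 13 (2020), 2375–2398.

[W] X. P. Wang, *Eigenvalues and resonances of the Kramers–Fokker–Planck operator in the large-friction limit*, arXiv:2611.26664.
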